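\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Hermitian matrices and GMC: an elementary proof]{An elementary route from random Hermitian matrices\\ to Gaussian multiplicative chaos}
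\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berestycki, Webb and Wong showed that, in one-cut regular unitary invariant ensembles, normalized powers $\beta<\sqrt2$ of the modulus of the characteristic polynomial converge in law to Gaussian multiplicative chaos. We give a short proof of this theorem under the same hypotheses. It uses no Riemann--Hilbert problem and no asymptotics of orthogonal polynomials or Hankel determinants. The only limit theorem on random matrices that we quote is the law of large numbers. The main point is that an upper bound on the two-point function is enough, and that the determinantal structure provides one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

The logarithm of the characteristic polynomial of a large random matrix is close to a Gaussian field with logarithmic correlations. Such a field is not a function, but Kahane \cite{kahane} gave a meaning to its exponential as a random measure, the Gaussian multiplicative chaos; see also \cite{berestycki}. It is then natural to ask whether powers of the characteristic polynomial converge to this measure. For Hermitian matrices, Berestycki, Webb and Wong \cite[Theorem 1.1]{bww} gave the following answer. The terms in it are defined in Section \ref{sec:prelim}.

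\begin{theorem}\label{th:main}
Let $V$ be a one-cut regular potential with equilibrium measure supported on $[-1,1]$. Let $H_N$ be an $N\times N$ Hermitian matrix with law proportional to $e^{-N\Tr V(H)}dH$, and write $\mathbf E$ for the expectation. If $0\le\beta<\sqrt2$, then as $N\to\infty$
\[
\frac{|\det(H_N-x)|^\beta}{\mathbf E|\det(H_N-x)|^\beta}\,dx\ \longrightarrow\ \mu_\beta(dx)
\]
in distribution, for the weak topology of finite measures on $(-1,1)$. Here $\mu_\beta$ is the Gaussian multiplicative chaos with parameter $\beta$ of the centered field with covariance $-\frac12\log|2(x-y)|$.
\end{theorem}

This paper gives a new and much shorter proof. As in \cite{webb,bww}, we compare the measure with a smoothed version in $L^2$. This leads to the ratio
\[
\frac{\mathbf E\big[|\det(H_N-x)|^\beta|\det(H_N-y)|^\beta\big]}{\mathbf E|\det(H_N-x)|^\beta\ \mathbf E|\det(H_N-y)|^\beta}.
\]
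We do not determine the asymptotics of its numerator or denominator. Instead we use two observations.

First, the ratio enters the $L^2$ distance with a plus sign, so it only has to be bounded from above. Eigenvalue counts in disjoint sets are negatively correlated. Because of this, moving $x$ and $y$ a distance of order $1/N$ off the real axis cannot decrease the ratio, up to a factor $1+o(1)$.

Second, off the real axis the first loop equation is sufficient, all the way down to distance $1/N$. We apply it to every ensemble obtained by inserting a few powers of the characteristic polynomial. A bound on the \emph{mean} of the field that is uniform over these ensembles is automatically a bound on its exponential moments. So no separate concentration or rigidity estimate is needed.

\subsection{Motivations and related results}

The first theorem of this kind is due to Webb \cite{webb}, for Haar unitary matrices. It was extended to all subcritical powers in \cite{nsw}, and to circular $\beta$-ensembles in \cite{ln}. The proof of Theorem \ref{th:main} in \cite{bww} goes through a Fisher--Hartwig formula for Hankel determinants, obtained by steepest descent for a Riemann--Hilbert problem. It also uses Krasovsky's asymptotics for the GUE \cite{krasovsky} and the Painlev\'e asymptotics of Claeys and Fahs for merging singularities \cite{cf}. Claeys, Fahs, Lambert and Webb \cite{cflw} treated the eigenvalue counting function, again by Riemann--Hilbert methods.

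The work closest to ours in method is that of Bourgade and Falconet \cite{bf} on unitary Brownian motion and of Keles \cite{keles} on Hermitian Brownian motion; see \cite{kl} and its references for two-dimensional ensembles. These papers split each singularity into a local part and a smooth part. They treat the smooth part by loop equations and decouple the local parts through the determinantal structure, and we borrow this division of labour. They prove full Fisher--Hartwig asymptotics, also at several times, and for this they use estimates on explicit correlation kernels and the Selberg integral. The Hermitian case in \cite{keles} is that of a quadratic potential. We know of no earlier proof of Theorem \ref{th:main} for general $V$ that avoids Riemann--Hilbert problems.

Several of our tools are well known. Computing Laplace transforms from the loop equation of a tilted ensemble is Johansson's method \cite{johansson}. The determinantal variance bound was used in this equation by Pastur and Shcherbina \cite{ps}, and its inversion by a contour integral follows \cite{aps,bg}. Bourgade, Mody and Pain \cite{bmp} derived a local law valid on the microscopic scale from the whole hierarchy of loop equations. Mesoscopic versions of our Proposition \ref{prop:laplace} appear in \cite{cflw} and \cite[Appendix B]{blz}. Lemma \ref{le:density} is an inequality of Bernstein--Walsh type, as in \cite{st}. The sign used in Lemma \ref{le:decouple} is the simplest case of negative association \cite{lyons}, and the logarithmic test function in that lemma comes from the study of number rigidity \cite{gp,bufetov}. None of these works is needed to follow the proofs. Our contribution is the one-sided comparison of Lemma \ref{le:decouple} and the short bootstrap of Section \ref{sec:solve}.

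We do not recover the Fisher--Hartwig formula of \cite{bww}, which is of independent interest, and we do not consider $\beta\ge\sqrt2$.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} introduces the objects and states the two propositions on which the theorem rests. Section \ref{sec:tilt} describes the tilted ensembles and their loop equation, which is solved in Section \ref{sec:solve}. In Section \ref{sec:integrate} we prove the two propositions by integrating two differential identities. Theorem \ref{th:main} is deduced in Section \ref{sec:main}.

\section{Preliminaries and outline of the proof}\label{sec:prelim}

\subsection{One-cut regular ensembles}

The eigenvalues $\lambda_1,\dots,\lambda_N$ of $H_N$ have a law $\mathbf P$ with density proportional to
\begin{equation}\label{eq:law}
\prod_{i<j}(\lambda_i-\lambda_j)^2\prod_{j}e^{-NV(\lambda_j)}.
\end{equation}
We abbreviate $\Tr f=\sum_jf(\lambda_j)$. Let $\mu_V$ be the equilibrium measure of $V$, that is, the probability measure minimizing $\int V\,d\mu-\iint\log|u-v|\,\mu(du)\mu(dv)$. Put
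\[
L_z(u)=\log|u-z|,\qquad U(z)=\int L_z\,d\mu_V,\qquad m(z)=\int\frac{\mu_V(du)}{z-u}.
\]

\begin{definition}
A real analytic $V:\R\to\R$ with $V(u)/\log|u|\to\infty$ as $|u|\to\infty$ is one-cut regular, with equilibrium measure supported on $[-1,1]$, if the following hold.
\begin{enumerate}
\item $\mu_V(du)=d(u)\sqrt{1-u^2}\,\mathbf 1_{[-1,1]}(u)\,du$, where $d$ is analytic near $[-1,1]$ and positive on $[-1,1]$.
\item For a constant $\ell_V$, the function $\zeta=V+\ell_V-2U$ is zero on $[-1,1]$ and positive on $\R\setminus[-1,1]$.
\end{enumerate}
\end{definition}

We shall use the law of large numbers \cite[Theorem 2.6.1]{agz}: for every bounded continuous $f$,
\begin{equation}\label{eq:lln}
\frac1N\,\mathbf E\Tr f\longrightarrow\int f\,d\mu_V.
\end{equation}

Fix $\rho\in(0,1)$ so small that $V$ and $d$ are analytic, and $d$ has no zero, within distance $5\rho$ of $[-1,1]$. Set
\[
b=1+\rho,\qquad I=[-b,b],\qquad \delta(z)=\operatorname{dist}(z,I),\qquad \Omega=\{z\in\C:\delta(z)<3\rho\}.
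\]
Let $r(z)=\sqrt{z^2-1}$ be the branch on $\C\setminus[-1,1]$ with $r(z)\sim z$ at infinity. Differentiate the identity $\zeta=0$ on $(-1,1)$ and use the Plemelj formula. This shows that both boundary values of $m+\pi dr$ on $(-1,1)$ equal $V'/2$, and so
\begin{equation}\label{eq:m}
m(z)=\tfrac12V'(z)-\pi d(z)r(z),\qquad z\in\Omega\setminus[-1,1].
\end{equation}
In particular $m$ is bounded, and $U$ is Lipschitz on $\C$.

\subsection{The characteristic polynomial}

It is convenient to keep the eigenvalues in a compact set. We write $\Prob$ and $\E$ for the law $\mathbf P$ conditioned on the event that all the $\lambda_j$ lie in $I$. The next lemma, proved in Section \ref{sec:tilt}, says that this changes nothing.

\begin{lemma}\label{le:confine}
As $N\to\infty$, $\mathbf P(\lambda_j\in I\text{ for all }j)\to1$. Moreover $\E|\det(H_N-x)|^\beta/\mathbf E|\det(H_N-x)|^\beta\to1$ uniformly in $x\in[-1,1]$.
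\end{lemma}

Define the centered field and, for $\epsilon\in[0,1]$, measures on $(-1,1)$ by
\[
X_N(z)=\log|\det(H_N-z)|-NU(z),\qquad \mu_N^\epsilon(dx)=\frac{e^{\beta X_N(x+i\epsilon)}}{\E e^{\beta X_N(x+i\epsilon)}}\,dx,\qquad \mu_N=\mu_N^0 .
\]
By Lemma \ref{le:confine}, Theorem \ref{th:main} is equivalent to the convergence of $\mu_N$ under $\Prob$.

\subsection{Gaussian multiplicative chaos}

The function $J(z)=z-r(z)$ maps $\C\setminus[-1,1]$ conformally onto the punctured unit disc. On $[-1,1]$ we define it as the limit from above, so that $J(\cos\alpha)=e^{-i\alpha}$ for $\alpha\in[0,\pi]$. From $2z=J+1/J$ we get
\begin{equation}\label{eq:J}
J'=-\frac Jr,\qquad \frac{J(z)-J(w)}{2(z-w)}=-\frac{J(z)J(w)}{1-J(z)J(w)},\qquad \frac1{|J(z)|}\le1+2|z|,\qquad |\Im z|\le\frac{1-|J(z)|^2}{2|J(z)|}.
\end{equation}
On the closed upper half-plane define the symmetric kernel
\[
\Sigma(z,w)=-\tfrac12\log|1-J(z)J(w)|-\tfrac12\log|1-J(z)\overline{J(w)}|.
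\]
It is finite and continuous except where $z=w\in[-1,1]$. For $a,a'$ in the closed unit disc we have $|1-a\overline{a'}|\ge|a-a'|$, with equality on the circle. With \eqref{eq:J} this gives, for $x,y\in(-1,1)$ and $|z|,|w|\le3$,
\begin{equation}\label{eq:Sigma}
\Sigma(x,y)=-\tfrac12\log|2(x-y)|,\qquad \Sigma(z,w)\le\tfrac12\log\frac1{|z-w|}+C,\qquad \Sigma(z,z)\le\log\frac1{\Im z}+C.
\end{equation}

Let $A_1,A_2,\dots$ be independent standard Gaussian variables. Then
\[
\cG(z)=\sum_{k\ge1}\frac{A_k}{\sqrt k}\Re J(z)^k,\qquad \Im z>0,
\]
is a Gaussian field with covariance $\Sigma$. Let $\cG_M$ be the sum of the first $M$ terms. For $x\in(-1,1)$, $\Re J(x)^k$ is the $k$th Chebyshev polynomial. For $\epsilon\in(0,1]$ put
\[
\mu_\beta^{(M)}(dx)=e^{\beta\cG_M(x)-\frac{\beta^2}2\E\cG_M(x)^2}dx,\qquad
\mu_\beta^{\epsilon}(dx)=e^{\beta\cG(x+i\epsilon)-\frac{\beta^2}2\E\cG(x+i\epsilon)^2}dx.
\]
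The chaos $\mu_\beta$ is defined in \cite{bww} as the limit of $\mu_\beta^{(M)}$. We reprove the following standard fact in Section \ref{sec:main}.

\begin{lemma}\label{le:gmc}
For $0\le\beta<\sqrt2$, the measures $\mu_\beta^{(M)}$ almost surely converge weakly to a measure $\mu_\beta$ on $(-1,1)$ with $\E\mu_\beta(dx)=dx$. For every $\varphi\in C[-1,1]$, $\mu_\beta^\epsilon(\varphi)\to\mu_\beta(\varphi)$ in $L^2$ as $\epsilon\to0$.
\end{lemma}

\subsection{Outline of the proof}

Throughout, $n$, $A$ and $\kappa\in(0,\rho]$ are fixed parameters. They bound the number of inserted points, their exponents, and their distance to $\pm1$. Unless we say otherwise, the constants $C,c>0$ and those in $O(\cdot)$ depend only on $V,\beta,n,A,\kappa$, and $N$ is larger than a threshold depending on the same data.

The first proposition says that $X_N$ is nearly Gaussian above the microscopic scale.

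\begin{proposition}\label{prop:laplace}
Let $\gamma_1,\dots,\gamma_n\in[-A,A]$, and let $|\Re z_k|\le1-\kappa$ and $\Im z_k\ge\eta\ge1/N$ for all $k$. Then
\[
\log\E\exp\Big(\sum_k\gamma_kX_N(z_k)\Big)=\frac12\sum_{j,k}\gamma_j\gamma_k\Sigma(z_j,z_k)+O\Big(\frac1{N\eta}\Big).
\]
\end{proposition}

The object that controls second moments is the two-point function
\[
R_N(z,w)=\frac{\E e^{\beta X_N(z)+\beta X_N(w)}}{\E e^{\beta X_N(z)}\ \E e^{\beta X_N(w)}},\qquad z,w\in\cR_\kappa:=\{|\Re z|\le1-\kappa,\ 0\le\Im z\le1\}.
\]
Proposition \ref{prop:laplace} shows that
\begin{equation}\label{eq:Rsmooth}
\log R_N(z,w)=\beta^2\Sigma(z,w)+O\Big(\frac1{N\eta}\Big)\qquad\text{if }\Im z,\Im w\ge\eta\ge\frac1N .
\end{equation}
The second proposition contains what we need on the real axis.

\begin{proposition}\label{prop:twopoint}
For $z,w\in\cR_\kappa$ we have $R_N(z,w)\le C|z-w|^{-\beta^2/2}$. For fixed distinct $x,y\in(-1,1)$ and fixed $\epsilon\in(0,1]$,
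\[
\limsup_{N\to\infty}R_N(x,y)\le e^{\beta^2\Sigma(x,y)},\qquad \lim_{N\to\infty}R_N(x,y+i\epsilon)=e^{\beta^2\Sigma(x,y+i\epsilon)}.
\]
\end{proposition}

Proposition \ref{prop:laplace} gives $\mu_N^\epsilon\to\mu_\beta^\epsilon$. Proposition \ref{prop:twopoint} and Fatou's lemma show that $\mu_N-\mu_N^\epsilon$ is small in $L^2$. Together these prove the theorem.

\section{Tilted ensembles and the loop equation}\label{sec:tilt}

\subsection{Determinantal structure}

\begin{definition}
A tilt is a function $h=\sum_{k=1}^n\gamma_kL_{z_k}$ with $\gamma_k\in[-A,A]$ and $z_k\in\C$. It is positive if $\gamma_k\ge0$ for all $k$, and regular if $\delta(z_k)\ge1/(2N)$ for all $k$. For a positive or regular tilt, $\Prob_h$ is the probability measure proportional to $e^{\Tr h}\,\Prob$.
\end{definition}

Thus $\Prob_h$ is the law \eqref{eq:law} on $I^N$ with the weight $e^{-NV}$ replaced by $\omega_h=e^{h-NV}$. Let $p_0,p_1,\dots$ be the orthonormal polynomials for $\omega_h$ on $I$. Then $\Prob_h$ is determinantal \cite[Chapter 5]{deift}, with the projection kernel
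\[
K_h(u,v)=\sqrt{\omega_h(u)\omega_h(v)}\sum_{j<N}p_j(u)p_j(v).
\]
We need only the following standard consequences. For real $f$ and $g$,
\begin{gather}
\E_h\Tr f=\int_I f(u)K_h(u,u)\,du,\qquad \int_IK_h(u,v)^2\,dv=K_h(u,u),\label{eq:mean}\\
\Cov_h(\Tr f,\Tr g)=\iint_{I^2}f(u)\big(g(u)-g(v)\big)K_h(u,v)^2\,du\,dv,\label{eq:cov}\\
\Var_h(\Tr f)=\frac12\iint_{I^2}\big(f(u)-f(v)\big)^2K_h(u,v)^2\,du\,dv\le\int_If(u)^2K_h(u,u)\,du,\label{eq:var}\\
K_h(u,u)=\omega_h(u)\max\Big\{p(u)^2:\ p\text{ a real polynomial},\ \deg p<N,\ \int_Ip^2\omega_h=1\Big\}.\label{eq:extremal}
\end{gather}

\begin{lemma}\label{le:density}
Let $h$ be a positive tilt and $\gamma=\sum_k\gamma_k$. Then
\[
K_h(u,u)\le\frac{CN(1+|u|)^{\gamma+1}}{\sqrt{|u^2-1|}}\,e^{-N\zeta(u)},\qquad u\in I.
\]
The same bound holds for the ensemble in which $I$ is replaced by $\R$.
\end{lemma}

\begin{proof}
Take $p$ as in \eqref{eq:extremal} and consider the continuous function
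\[
W(z)=\Big(|p(z)|^2\,|z^2-1|^{1/2}\prod_k|z-z_k|^{\gamma_k}\Big)\cdot\Big(e^{N\ell_V-2NU(z)}|J(z)|^{\gamma+1}\Big),\qquad z\in\C.
\]
On the real line $W=p^2\omega_h\,e^{N\zeta}|u^2-1|^{1/2}|J|^{\gamma+1}$. So it suffices to show that $W(u)\le CN$ for real $u$.

The logarithm of the first factor of $W$ is subharmonic on $\C$. That of the second is harmonic off $[-1,1]$. Also $W(z)=O(|z|^{-2})$ at infinity. Hence $W$, as a function of $J$, is subharmonic in the unit disc and continuous on its closure. Its mean over the unit circle is $\frac1\pi\int_{-1}^1p^2\omega_h\le1$. The Poisson inequality and \eqref{eq:J} give
\[
W(z)\le\frac{1+|J(z)|}{1-|J(z)|}\le1+\frac2{|\Im z|}.
\]
Since $U$ is Lipschitz and $\log|J|$ is uniformly continuous, the logarithm of the second factor varies by $O(1)$ on any disc of radius $1/N$. The sub-mean value inequality for the logarithm of the first factor now yields
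\[
\log W(u)\le C+\frac1{2\pi}\int_0^{2\pi}\log\Big(1+\frac{2N}{|\sin\alpha|}\Big)d\alpha\le C+\log N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:confine}]
Off $I$ we have $\zeta(u)\ge c\log(2+|u|)$. Apply Lemma \ref{le:density} on $\R$, with $h=0$ and with $h=\beta L_x$. In both ensembles the expected number of eigenvalues outside $I$ is $O(e^{-cN})$, uniformly in $x$. So the event that all eigenvalues lie in $I$ has probability $1-O(e^{-cN})$ in both. The ratio in the statement is the quotient of these two probabilities.
\end{proof}

\subsection{The loop equation}

Let $h$ be a regular tilt. For $z\notin I$ set
\[
S(z)=\sum_j\frac1{z-\lambda_j},\qquad m_h(z)=\frac1N\E_hS(z),\qquad \Delta_h(z)=m_h(z)-m(z),\qquad v_h(z)=\E_h\big(S(z)-\E_hS(z)\big)^2.
\]
Let $\theta$ be the signed measure with mass $\gamma_k/2$ at each of $z_k$ and $\bar z_k$, so that $h'(u)=\int\frac{\theta(dw)}{u-w}$ on $I$. For $g$ analytic off $I$ define
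\[
\Theta g(z)=\int\frac{g(z)-g(w)}{z-w}\,\theta(dw).
\]

If $F$ is analytic in $\Omega\setminus I$, there is a unique function $[F]$, analytic off $I$ and vanishing at infinity, such that $F-[F]$ extends analytically to $\Omega$. By Cauchy's formula, $[F](z)=F(z)-\frac1{2\pi i}\oint_{\delta(w)=2\rho}\frac{F(w)}{w-z}dw$ for $0<\delta(z)<2\rho$. Therefore
\begin{equation}\label{eq:proj}
|[F](z)|\le|F(z)|+C\max_{\delta(w)=2\rho}|F(w)|\qquad\text{if }0<\delta(z)\le\rho.
\end{equation}

\begin{lemma}\label{le:loop}
Let $h$ be a regular tilt. There are a function $Q$, analytic in $\Omega$ with $|Q|\le C$, and a function $\cB$, analytic off $I$ with $|\cB(z)|\le e^{-cN}/\delta(z)$, such that in $\Omega\setminus I$
\begin{equation}\label{eq:loop}
m_h^2-V'm_h+Q+\cE=0,\qquad\text{where}\quad \cE=\frac{\Theta m_h}N+\frac{v_h-\cB}{N^2}.
\end{equation}
Consequently
\begin{equation}\label{eq:master}
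r\Delta_h=\Big[\frac{\Delta_h^2+\cE}{2\pi d}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Multiply the density of $\Prob_h$ by $(z-\lambda_j)^{-1}$, differentiate in $\lambda_j$, integrate over $I^N$ and sum over $j$. Since
\[
\sum_j\frac1{(z-\lambda_j)^2}+\sum_{i\ne j}\frac2{(z-\lambda_j)(\lambda_j-\lambda_i)}=S(z)^2,\qquad \sum_j\frac{h'(\lambda_j)}{z-\lambda_j}=\Theta S(z),
\]
the result is
\[
\E_h\Big(S(z)^2+\Theta S(z)-N\sum_j\frac{V'(\lambda_j)}{z-\lambda_j}\Big)=\frac{K_h(b,b)}{z-b}-\frac{K_h(-b,-b)}{z+b}=:\cB(z).
\]
This is \eqref{eq:loop} with $Q(z)=\frac1N\E_h\sum_j\frac{V'(z)-V'(\lambda_j)}{z-\lambda_j}$. A regular tilt varies by at most $C\log N$ on $I$. So \eqref{eq:extremal} gives $K_h(\pm b,\pm b)\le N^CK_0(\pm b,\pm b)$, which is exponentially small by Lemma \ref{le:density}.

By \eqref{eq:m}, the function $m^2-V'm=\pi^2d^2(z^2-1)-(V')^2/4$ is analytic in $\Omega$. Subtracting it from \eqref{eq:loop}, we see that $\Delta_h^2-2\pi dr\Delta_h+\cE$ extends analytically to $\Omega$. Divide by $2\pi d$. As $\Delta_h=O(z^{-2})$ at infinity, $r\Delta_h$ vanishes there, and \eqref{eq:master} follows.
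\end{proof}

\section{Solving the loop equation}\label{sec:solve}

We solve \eqref{eq:master} twice. The first solution bounds the mean of $S-Nm$ for all regular tilts. This bounds its variance, and then the second solution identifies the mean. We work in
\[
\cD_\kappa=\{z:\ |z-1|\ge\kappa,\ |z+1|\ge\kappa\}.
\]
This set contains $\{\delta\ge\rho\}$, and on it $|r(z)|\ge\max(\kappa,\delta(z))$. If $z\in\cD_\kappa$, the disc of radius $\delta(z)/2$ about $z$ lies in $\cD_{\kappa/2}$, because $\delta(z)\le|z\pm1|$.

\subsection{A first approximation}

\begin{lemma}\label{le:first}
If $h$ is a regular tilt, $z\in\cD_\kappa$ and $\delta(z)\ge1/(2N)$, then $|\Delta_h(z)|\le C/(N\delta(z))$.
\end{lemma}

\begin{proof}
\emph{Step 1: $m_h$ is bounded.} Let $M$ be the supremum of $|m_h|$ on $\{\delta\ge1/(2N)\}$, and let $z$ be in this set. If $u_*$ is the point of $I$ nearest to $z$, then $\Re\frac{z-u_*}{z-u}\ge\frac{\delta(z)^2}{|z-u|^2}$ for all $u\in I$. Integrating against $K_h(u,u)/N$ gives
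\begin{equation}\label{eq:ward}
\frac1N\int_I\frac{K_h(u,u)}{|z-u|^2}\,du\le\frac{|m_h(z)|}{\delta(z)}\le\frac M{\delta(z)}.
\end{equation}
By \eqref{eq:var}, applied to real and imaginary parts, $|v_h(z)|\le NM/\delta(z)$.

Next let $w$ be in the support of $\theta$. We claim that $\big|\frac{m_h(z)-m_h(w)}{z-w}\big|\le4M/\delta(z)$. This is clear if $|z-w|\ge\delta(z)/2$. Otherwise $|w-u|\ge|z-u|/2$ on $I$, and the claim follows from \eqref{eq:ward}. Altogether
\begin{equation}\label{eq:E}
|\cE(z)|\le\frac{C(1+M)}{N\delta(z)}.
\end{equation}
By the maximum principle, $M$ is attained at a point with $\delta(z)=1/(2N)$. At that point \eqref{eq:loop} and \eqref{eq:E} give $M^2\le C(1+M)$. So $M\le C$.

Now put $a(h)=\max_{\delta=\rho}|\Delta_h|$, which also bounds $|\Delta_h|$ on $\{\delta=2\rho\}$. From \eqref{eq:master}, \eqref{eq:proj} and \eqref{eq:E},
\begin{equation}\label{eq:self}
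|\Delta_h(z)|\le C\Big(|\Delta_h(z)|^2+a(h)^2+\frac1{N\delta(z)}\Big)\qquad\text{if }z\in\cD_\kappa,\ \frac1{2N}\le\delta(z)\le\rho.
\end{equation}
We apply the following remark to \eqref{eq:self} twice. Suppose that a continuous function $y\ge0$ on an interval satisfies $y\le C_1(y^2+\varepsilon)$, where $\varepsilon$ is a function with $0\le\varepsilon<(2C_1)^{-2}$. Then $y$ never takes the value $1/(2C_1)$. So if $y<1/(2C_1)$ at one point, this holds everywhere, and then $y\le2C_1\varepsilon$.

\emph{Step 2: the region $\delta\ge\rho$.} For $t\in[0,1]$ the tilt $th$ is regular, and $y(t)=a(th)$ is continuous. By \eqref{eq:self}, $y\le C(y^2+1/N)$. By \eqref{eq:lln} and Lemma \ref{le:confine}, $y(0)\to0$ as $N\to\infty$. Hence $a(h)\le C/N$. The maximum principle for $r\Delta_h$ now proves the lemma when $\delta(z)\ge\rho$.

\emph{Step 3: the region $\delta\le\rho$.} By Step 2, \eqref{eq:self} becomes $|\Delta_h|\le C_1(|\Delta_h|^2+1/(N\delta))$. If $N\delta(z)\le4C_1^2$, the lemma follows from Step 1. Otherwise move vertically from $z$, away from the real axis, until $\delta=\rho$. This segment stays in $\cD_\kappa$ and $\delta$ increases along it. At its far end $|\Delta_h|\le C/N$. The remark gives $|\Delta_h(z)|\le2C_1/(N\delta(z))$.
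\end{proof}

\subsection{From means to variances}

\begin{lemma}\label{le:variance}
If $h$ is a regular tilt, $z\in\cD_\kappa$ and $\delta(z)\ge1/N$, then $|v_h(z)|\le C/\delta(z)^2$.
\end{lemma}

\begin{proof}
Let $z'=z+\frac12\delta(z)e^{i\alpha}$ and $Y_\alpha=X_N(z')-X_N(z)=\Re\int_z^{z'}(S-Nm)$. For $|t|\le1$, the function $h_t=h+t(L_{z'}-L_z)$ is a regular tilt with $n+2$ points. Lemma \ref{le:first}, with $\kappa/2$ in place of $\kappa$, gives
\[
\frac d{dt}\log\E_he^{tY_\alpha}=\E_{h_t}Y_\alpha=\Re\int_z^{z'}N\Delta_{h_t}=O(1).
\]
So $\E_hY_\alpha^2\le\E_h(e^{Y_\alpha}+e^{-Y_\alpha})\le C$. The first Fourier coefficient of $\alpha\mapsto Y_\alpha$ is $\frac14\delta(z)(S(z)-Nm(z))$. Hence
\[
|v_h(z)|\le\E_h|S(z)-Nm(z)|^2\le C/\delta(z)^2.\qedhere
\]
\end{proof}

\subsection{The second approximation}

Define
\[
\cL_h(z)=-\int\log\big(1-J(z)J(w)\big)\,\theta(dw).
\]
If $z$ and all the $z_k$ lie in the upper half-plane, then $\Re\cL_h(z)=\sum_k\gamma_k\Sigma(z,z_k)$.

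\begin{lemma}\label{le:second}
Let $\eta\ge1/N$. Suppose that $z$ and all the points $z_k$ of the tilt $h$ lie in $\cD_\kappa\cap\{\delta\ge\eta\}$. Then
\[
N\Delta_h(z)=\cL_h'(z)+O\Big(\frac1{N\eta^2}\Big).
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:explicit}
\Big[\frac{\Theta m}{2\pi d}\Big]=r\cL_h'.
\end{equation}
Fix $w\notin I$. By \eqref{eq:J},
\[
-r(z)\,\partial_z\log\big(1-J(z)J(w)\big)=-\frac{J(z)J(w)}{1-J(z)J(w)}=\frac12-\frac{r(z)-r(w)}{2(z-w)}.
\]
This function of $z$ is analytic off $I$ and vanishes at infinity. By \eqref{eq:m}, subtracting it from $\frac{m(z)-m(w)}{2\pi d(z)(z-w)}$ leaves
\[
\frac1{z-w}\Big(\frac{V'(z)/2-m(w)}{2\pi d(z)}-\frac{r(w)}2\Big)-\frac12,
\]
which is analytic near $I$. Integrating against $\theta(dw)$ gives \eqref{eq:explicit}.

Combining \eqref{eq:master} and \eqref{eq:explicit}, we get
\[
r\,(N\Delta_h-\cL_h')=\Big[\frac F{2\pi d}\Big],\qquad F=N\Delta_h^2+\Theta\Delta_h+\frac{v_h-\cB}N.
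\]
Let $\eta_0=\min(\eta,\rho)$ and take any $z\in\cD_\kappa$ with $\eta_0\le\delta(z)\le2\rho$. By Lemma \ref{le:first}, $\Delta_h=O(1/(N\eta_0))$ on the support of $\theta$ and on the disc of radius $\delta(z)/2$ about $z$. So the difference quotients in $\Theta\Delta_h(z)$ are $O(1/(N\eta_0\delta(z)))$. This is immediate for $w$ outside the disc, and follows from the maximum principle for $w$ inside it. By Lemmas \ref{le:loop}, \ref{le:first} and \ref{le:variance}, the other terms of $F(z)$ obey the same bound. Then \eqref{eq:proj} gives
\[
|N\Delta_h(z)-\cL_h'(z)|\le\frac C{N\eta_0\delta(z)}\qquad\text{if }z\in\cD_\kappa,\ \eta_0\le\delta(z)\le\rho.
\]
The function $r^2(N\Delta_h-\cL_h')$ is analytic off $I$ and bounded at infinity. So the maximum principle gives the bound $C/(N\eta_0\delta(z)^2)$ for $\delta(z)\ge\rho$. When $\delta(z)\ge\eta$, each of these two bounds is $O(1/(N\eta^2))$ in its range.
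\end{proof}

\section{Integrating two differential identities}\label{sec:integrate}

\subsection{Moving the points to infinity}

\begin{proof}[Proof of Proposition \ref{prop:laplace}]
For $t\ge0$ let $h_t=\sum_k\gamma_kL_{z_k+it}$, and put
\[
\Psi(t)=\log\E\exp\Big(\sum_k\gamma_kX_N(z_k+it)\Big),\qquad \Psi_0(t)=\frac12\sum_{j,k}\gamma_j\gamma_k\Sigma(z_j+it,z_k+it).
\]
Differentiating, and using the symmetry of $\Sigma$, we find
\[
\Psi'(t)=\sum_k\gamma_k\Re\big(iN\Delta_{h_t}(z_k+it)\big),\qquad \Psi_0'(t)=\sum_k\gamma_k\Re\big(i\cL_{h_t}'(z_k+it)\big).
\]
By Lemma \ref{le:second}, $|\Psi'(t)-\Psi_0'(t)|\le C/(N(\eta+t)^2)$. For fixed $N$, both $\Psi$ and $\Psi_0$ tend to $0$ as $t\to\infty$. Indeed $J(z)\to0$ as $z\to\infty$, and $X_N(z)\to0$ uniformly over configurations in $I^N$. Integrating over $t\in[0,\infty)$ gives $|\Psi(0)-\Psi_0(0)|\le C/(N\eta)$.
\end{proof}

\subsection{Moving the points to the real axis}

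We first show that the last step, of length $1/N$, costs only a bounded factor. Write $z^*=z+i/N$.

\begin{lemma}\label{le:compare}
Let $h=\sum_k\gamma_kL_{z_k}$ be a positive tilt with all $z_k\in\cR_\kappa$. Then
\begin{equation}\label{eq:uptoconst}
\log\E\exp\Big(\sum_k\gamma_kX_N(z_k)\Big)=\frac12\sum_{j,k}\gamma_j\gamma_k\Sigma(z_j^*,z_k^*)+O(1).
\end{equation}
Moreover, for $|x|\le1-\kappa$ and $1/N\le\epsilon\le1/2$,
\begin{equation}\label{eq:logvar}
\Var_hX_N(x+i\epsilon)\le C\log(1/\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
Let $h^*=\sum_k\gamma_kL_{z_k^*}$. For $z\in\cR_\kappa$ and real $u$,
\[
0\le L_{z^*}(u)-L_z(u)\le\frac1{N|u-z|},\qquad \int_\R(L_{z^*}-L_z)\,du=\frac\pi N.
\]
Use the pointwise bound where $|u|\ge1-\kappa/2$ and the integral elsewhere. With Lemma \ref{le:density} this gives $\E_{h^*}\Tr(h^*-h)\le C$. By Jensen's inequality,
\[
c\le\E_{h^*}e^{\Tr(h-h^*)}\le1.
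\]
Since $N|U(z^*)-U(z)|\le C$, Proposition \ref{prop:laplace} with $\eta=1/N$ now gives \eqref{eq:uptoconst}. As $h\le h^*$, we also get $d\Prob_h/d\Prob_{h^*}\le C$.

Let $z=x+i\epsilon$, $\sigma^2=1+\Sigma(z,z)$ and $Y=X_N(z)-\sum_k\gamma_k\Sigma(z,z_k^*)$. Apply Proposition \ref{prop:laplace} with and without the extra point $z$, with exponent $\pm1/\sigma$. This shows that $\E_{h^*}e^{\pm Y/\sigma}\le C$. Therefore
\[
\Var_hY\le\E_hY^2\le C\,\E_{h^*}Y^2\le C\sigma^2,
\]
and \eqref{eq:logvar} follows from \eqref{eq:Sigma}.
\end{proof}

The next lemma takes the place of the Fisher--Hartwig asymptotics.

\begin{lemma}\label{le:decouple}
Fix distinct $x,y\in(-1,1)$ and $\Lambda\ge1$, and let $\eta=\Lambda/N$. As $N\to\infty$,
\[
R_N(x,w)\le(1+o(1))\,R_N(x+i\eta,w)\qquad\text{uniformly in }w\in y+i[0,1].
\]
If $w=y+i\epsilon$ with $\epsilon\in(0,1]$ fixed, then $R_N(x,w)=(1+o(1))R_N(x+i\eta,w)$.
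\end{lemma}

\begin{proof}
Here constants may also depend on $x,y,\Lambda$, and on $\epsilon$ in the second case. Let
\[
f(u)=L_x(u)-L_{x+i\eta}(u)=-\frac12\log\Big(1+\frac{\eta^2}{(u-x)^2}\Big),\qquad g=L_w.
\]
For $s,t\in[0,\beta]$, the function $h=h(s,t)=\beta L_{x+i\eta}+sf+tg=sL_x+(\beta-s)L_{x+i\eta}+tL_w$ is a positive tilt. The mixed derivative $\partial_s\partial_t\log\E e^{\Tr h}$ equals $\Cov_h(\Tr f,\Tr g)$. Integrating it over the square gives the exact identity
\begin{equation}\label{eq:interp}
\log\frac{R_N(x,w)}{R_N(x+i\eta,w)}=\int_0^\beta\!\!\int_0^\beta\Cov_{h(s,t)}(\Tr f,\Tr g)\,ds\,dt.
\end{equation}
Since $f\le0$, formula \eqref{eq:cov} reads
\begin{equation}\label{eq:signed}
\Cov_h(\Tr f,\Tr g)=\iint_{I^2}|f(u)|\,\big(g(v)-g(u)\big)\,K_h(u,v)^2\,du\,dv.
\end{equation}
We have $\int_\R(|f|+f^2)\,du=C\eta$ and $|f(u)|\le\eta^2/(2(u-x)^2)$. So Lemma \ref{le:density} gives, uniformly in $s,t,w$,
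\begin{equation}\label{eq:fbounds}
\int_I(|f|+f^2)\,K_h(u,u)\,du\le C,\qquad \int_I|g|\,K_h(u,u)\,du\le CN.
\end{equation}
Fix $0<\tau<\frac14|x-y|$. The constants below do not depend on $\tau$. We split \eqref{eq:signed} into three regions, and use \eqref{eq:mean} and \eqref{eq:fbounds} in each.

\emph{The region $|u-x|>\tau^2$.} Here $|f(u)|\le\eta^2/(2\tau^4)$. So the contribution is at most $CN\eta^2\tau^{-4}$ in absolute value, which tends to $0$ as $N\to\infty$.

\emph{The region $|u-x|\le\tau^2$, $|v-x|\le\tau$.} Here $|g(v)-g(u)|\le C\tau$. So the contribution is at most $C\tau$ in absolute value.

\emph{The region $G=\{|u-x|\le\tau^2,\ |v-x|>\tau\}$.} Here $g(v)-g(u)\le C$, because $g$ is bounded above on $I$ and bounded below near $x$. The singularity of $g$ at $y$ thus has the favourable sign. In the second case of the lemma $g$ is bounded on $I$, and so $|g(v)-g(u)|\le C$. It remains to bound $\iint_G|f(u)|K_h^2$.

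On $G$, the function $k=L_{x+i\tau^2}$ satisfies $k(v)-k(u)\ge\log\frac1{\sqrt2\,\tau}\ge\frac12\log\frac1\tau$. By \eqref{eq:var} and \eqref{eq:logvar}, for $N\ge\tau^{-2}$,
\[
\iint_GK_h(u,v)^2\,du\,dv\le\frac{8\Var_h(\Tr k)}{\log^2(1/\tau)}\le\frac C{\log(1/\tau)}.
\]
The Cauchy--Schwarz inequality and \eqref{eq:fbounds} then give $\iint_G|f(u)|K_h^2\le C/\sqrt{\log(1/\tau)}$.

Adding the three contributions,
\[
\Cov_h(\Tr f,\Tr g)\le\frac C{N\tau^4}+C\tau+\frac C{\sqrt{\log(1/\tau)}},
\]
uniformly in $s,t,w$. In the second case the same bound holds for the absolute value. Insert this in \eqref{eq:interp}, and let $N\to\infty$ and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:twopoint}]
By \eqref{eq:uptoconst} and \eqref{eq:Sigma}, $R_N(z,w)\le Ce^{\beta^2\Sigma(z^*,w^*)}\le C|z-w|^{-\beta^2/2}$.

Now let $\eta=\Lambda/N$. Apply Lemma \ref{le:decouple} with $w=y$. Then apply it again with the roles of $x$ and $y$ exchanged and $w=x+i\eta$. Together with \eqref{eq:Rsmooth}, this gives
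\[
\limsup_{N\to\infty}R_N(x,y)\le\limsup_{N\to\infty}R_N(x+i\eta,y+i\eta)\le e^{\beta^2\Sigma(x,y)+C/\Lambda},
\]
where $C$ does not depend on $\Lambda$. In the same way, the second part of Lemma \ref{le:decouple} gives
\[
\limsup_{N\to\infty}\big|\log R_N(x,y+i\epsilon)-\beta^2\Sigma(x,y+i\epsilon)\big|\le C/\Lambda.
\]
Let $\Lambda\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

The assumption $\beta<\sqrt2$ is used only in this section, where it makes $|x-y|^{-\beta^2/2}$ integrable.

\begin{proof}[Proof of Lemma \ref{le:gmc}]
Let $\varphi\in C[-1,1]$. By \eqref{eq:Sigma} and dominated convergence,
\[
\E\big[\mu_\beta^\epsilon(\varphi)\mu_\beta^{\epsilon'}(\varphi)\big]=\iint\varphi(x)\varphi(y)e^{\beta^2\Sigma(x+i\epsilon,y+i\epsilon')}\,dx\,dy
\]
has a finite limit as $\epsilon,\epsilon'\to0$. So $\mu_\beta^\epsilon(\varphi)$ converges in $L^2$ to some $Z$, which is a function of $(A_k)$. The conditional expectation of $\mu_\beta^\epsilon(\varphi)$ given $A_1,\dots,A_M$ is obtained by replacing $\cG$ with $\cG_M$, and it tends to $\mu_\beta^{(M)}(\varphi)$ as $\epsilon\to0$. Hence $\mu_\beta^{(M)}(\varphi)=\E[Z\,|\,A_1,\dots,A_M]$, which converges to $Z$ almost surely and in $L^2$.

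Apply this to a countable dense set of functions $\varphi$ that includes the constant $1$. It follows that $\mu_\beta^{(M)}$ almost surely converges weakly on $[-1,1]$ to a measure $\mu_\beta$. For each $\varphi$ we then have $\mu_\beta(\varphi)=Z$ almost surely, and $\E\mu_\beta(\varphi)=\int\varphi$. In particular $\mu_\beta$ has no mass at $\pm1$, so the convergence is also weak convergence on $(-1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\varphi\ge0$ be continuous with compact support in $(-1,1)$.

\emph{Step 1: for fixed $\epsilon\in(0,1]$, $\mu_N^\epsilon(\varphi)\to\mu_\beta^\epsilon(\varphi)$ in law.} Let $Y_N(x)$ be the density of $\mu_N^\epsilon$. By Proposition \ref{prop:laplace}, the Laplace transforms of the finite-dimensional distributions of $X_N(\cdot+i\epsilon)$ converge to those of $\cG(\cdot+i\epsilon)$. So the finite-dimensional distributions of $Y_N$ converge to those of the density of $\mu_\beta^\epsilon$. In particular, every fixed Riemann sum for $\int\varphi Y_N$ converges in law to the corresponding sum for $\mu_\beta^\epsilon(\varphi)$.

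By \eqref{eq:Rsmooth}, $\E Y_N(x)Y_N(y)$ converges to the continuous function $e^{\beta^2\Sigma(x+i\epsilon,y+i\epsilon)}$, uniformly on compact subsets of $(-1,1)^2$. Hence the $L^2$ error of the Riemann sums tends to $0$ when first $N\to\infty$ and then the mesh tends to $0$. The claim follows from the usual approximation theorem for convergence in law \cite[Theorem 3.2]{billingsley}.

\emph{Step 2: removing $\epsilon$.} Expanding the square,
\[
\E|\mu_N(\varphi)-\mu_N^\epsilon(\varphi)|^2=\iint\varphi(x)\varphi(y)\big(R_N(x,y)-2R_N(x,y+i\epsilon)+R_N(x+i\epsilon,y+i\epsilon)\big)\,dx\,dy.
\]
By Proposition \ref{prop:twopoint}, the integrand is at most $C|x-y|^{-\beta^2/2}$. So Fatou's lemma applies to its upper limit. Proposition \ref{prop:twopoint} and \eqref{eq:Rsmooth} then give
\[
\limsup_{N\to\infty}\E|\mu_N(\varphi)-\mu_N^\epsilon(\varphi)|^2\le\iint\varphi(x)\varphi(y)\Big(e^{\beta^2\Sigma(x,y)}-2e^{\beta^2\Sigma(x,y+i\epsilon)}+e^{\beta^2\Sigma(x+i\epsilon,y+i\epsilon)}\Big)dx\,dy.
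\]
The right side tends to $0$ as $\epsilon\to0$, by \eqref{eq:Sigma} and dominated convergence. With Step 1, Lemma \ref{le:gmc} and the same approximation theorem, we conclude that $\mu_N(\varphi)\to\mu_\beta(\varphi)$ in law.

\emph{Step 3: the endpoints.} We have $\E\mu_N(dx)=\E\mu_\beta(dx)=dx$. So the expected mass within distance $\kappa$ of $\pm1$ is $2\kappa$, for every $N$ and for the limit. Therefore $\mu_N(\varphi)\to\mu_\beta(\varphi)$ in law for every bounded continuous $\varphi\ge0$ on $(-1,1)$. This is equivalent to convergence in distribution for the weak topology \cite[Chapter 4]{kallenberg}. Finally, Lemma \ref{le:confine} transfers the convergence from $\Prob$ to the original ensemble.
\end{proof}

\end{document}
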